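# Realizing unstable coalgebras by filling cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Blanc's obstruction theorem for realizing an unstable coalgebra $K$ as the homology of a space. We fix one Eilenberg–Mac Lane object and make its coaction coherently associative, one cube at a time. The boundary of each cube is a cochain in the standard complex for the Quillen cohomology of $K$. Once all cubes are filled, an explicit formula gives a realization, and a connectivity estimate computes its homology.

## 1. Introduction

Let $R=\mathbb F_p$ or $\mathbb Q$. Homology has coefficients in $R$. An *unstable coalgebra* is an unstable coalgebra over the Steenrod algebra if $R=\mathbb F_p$, and a graded cocommutative coalgebra if $R=\mathbb Q$. It is *connected* if $K_0=R$.

Write $H^s(K;M)$ for Quillen cohomology, recalled in §2. We say that $K$ has *finite projective dimension* if, for some $m$,
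$$H^s(K;\Sigma^tR)=0\qquad\text{for all } s>m,\ t\ge1 .$$
These groups are the derived functors of the cogenerators of $K$, so this is the definition of [Bl, §6].

**Theorem A** (Blanc [Bl]). *Let $K$ be a connected unstable coalgebra such that $K_1=0$ or $K$ has finite projective dimension. There are classes*
$$\chi_n\in H^{n+2}(K;\Sigma^nK),\qquad n\ge1,$$
*with $\chi_n$ defined when $\chi_1=\dots=\chi_{n-1}=0$, which vanish coherently if and only if $K\cong H_*X$ for some space $X$.*

The class $\chi_1$ depends only on $K$. As in [Bl, §5], the later classes depend on earlier choices, and *coherent vanishing* means that the choices can be made so that all the classes are zero. There is no finite type hypothesis.

The same argument proves the companion theorem, which Blanc states for simply connected spaces of finite type.

**Theorem B.** *Let $Z,Z'$ be connected spaces with $H_*Z\cong K\cong H_*Z'$. There are successively defined classes $\delta_n\in H^{n+1}(K;\Sigma^nK)$, $n\geq 1$, whose vanishing implies that the Bousfield–Kan completions $R_\infty Z$ and $R_\infty Z'$ are equivalent.*

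### Previous work

Blanc realizes a cosimplicial CW resolution of $K$ degree by degree, using a resolution model category. He then applies Bousfield's convergence theorems for the homology spectral sequence [Bo1]. For Theorem B he also uses Shipley's [Sh].

Biedermann, Raptis and Stelzer [BRS] recover and sharpen the obstruction theory by decomposing the whole moduli space of realizations, following [BDG]. They use the spiral exact sequence, cosimplicial Postnikov systems and a homotopy excision theorem. Their passage to actual spaces again uses convergence of the homology spectral sequence. Balderrama and Pstrągowski [BP] obtain obstruction theories of this kind in great generality from a deformation theory of $\infty$-categories. Theorem B is essentially a case of Bousfield's obstruction theory for maps [Bo2]; see also [JN].

### What is new

The contribution is the proof of Theorem A, which simplifies both halves of the argument.

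1. **Obstructions.** We make a single map coherent instead of realizing a resolution. The space of choices at each step lies in a simplicial vector space whose homotopy groups *are* the Quillen cochains. The cocycle condition is the formula for the boundary of a cube.
2. **Convergence.** We compute the homology of the resulting space by an induction on connectivity. The estimate needed follows from the Künneth and Hurewicz theorems.

We use no resolution model category, CW resolution, spiral sequence, cosimplicial Postnikov system or homology spectral sequence. Beyond basic simplicial homotopy theory, the inputs are the four classical facts (F1)–(F4) below. We construct the classes directly and do not compare them with those of [Bl] or [BRS]. We also do not recover the moduli space results of [BRS].

Several ideas are borrowed. The cubes are Stasheff's $A_\infty$-structures [St], in a form dual to Lada's strong homotopy algebras over a monad [La]. Section 4 dualizes the two-sided bar construction of May [Ma] and Lada. Lemma 3 follows Kadeishvili's transfer argument [Ka]. Spaces are treated as coalgebras over the chains comonad in [BH] and [BP]. Lemma 1 is an algebraic form of the connectivity lemmas of [BK1, I.6], proved in the manner of Dundas's higher Hurewicz theorem [D]. The link between convergence and $R$-goodness, which appears in Proposition 6, goes back to [Sh].

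## 2. Preliminaries

A *space* is a pointed simplicial set, and a *module* is a simplicial $R$-vector space. Put $LZ=R[Z]/R[*]$, so that $\pi_*LZ=\tilde H_*Z$. The unit $\eta:Z\to LZ$ is natural for all maps. For a module $A$, the counit $\varepsilon:LA\to A$ is natural for linear maps. They satisfy $\varepsilon\circ\eta=\mathrm{id}$ and $\varepsilon\circ L\eta=\mathrm{id}$.

A *family* of maps is a map from a simplicial set to $\mathrm{Map}_*(Z,Z')$. Families can be composed, and $L$ can be applied to them. For modules $A,B$, let $\mathrm{Lin}(A,B)\subset\mathrm{Map}_*(A,B)$ be the module of linear maps. Then $\mathrm{Map}_*(Z,B)=\mathrm{Lin}(LZ,B)$. Since $R$ is a field, the Dold–Kan correspondence gives
$$\pi_n\mathrm{Lin}(A,B)=\mathrm{Hom}(\Sigma^n\pi_*A,\pi_*B).\tag{1}$$
In particular, there is a functor $T$ on positively graded vector spaces with $T(\pi_*A)=\pi_*LA$ for connected modules $A$.

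We use the following facts.

**(F1)** For a connected module $A$, the unstable coalgebra $H_*A$ is cofree. That is, for connected $D$, composition with $\varepsilon_*$ identifies maps of unstable coalgebras $D\to H_*A$ with graded linear maps $D_{>0}\to\pi_*A$. This is the Cartan–Serre calculation; see [BK2, §11] and [Bo2, §8].

**(F2)** Let $P^\bullet$ be a cosimplicial space whose terms are modules and whose codegeneracies and cofaces other than $d^0$ are linear. Then $\mathrm{Tot}\,P$ is the limit of a tower of fibrations $\mathrm{Tot}_sP\to\mathrm{Tot}_{s-1}P$, with $\mathrm{Tot}_0P=P^0$. The $s$th fibre has
$$\pi_q=N^s\pi_{q+s}P,$$
where $N^s$ is the intersection of the kernels of the codegeneracies. The first differential of the tower is, up to sign, the alternating sum of the cofaces. Levelwise equivalences between such cosimplicial spaces induce equivalences on $\mathrm{Tot}$ [BK1, X.4–X.7]. The fibre acts by addition on the top component, so each fibration is principal if its base is connected.

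**(F3)** The map $Z\to R_\infty Z=\mathrm{Tot}\,L^{\bullet+1}Z$ is a weak equivalence if $Z$ is a module. It is a homology equivalence if $Z$ is connected and nilpotent [BK1, II.2, V.3, VI.5].

**(F4)** In a fibration of connected spaces with nilpotent total space, the fibre is nilpotent [HMR, II.2].

### The standard complex

Fix a connected unstable coalgebra $K$ and put $\bar K=K/K_0$. Let $Y$ be the module whose normalized chain complex is $\bar K$ with zero differential. By (F1), the identity of $\bar K$ determines an injective coalgebra map $K\to H_*Y$. Write $\kappa:\bar K\to T\bar K$ for its positive part, and choose a linear map
$$a_1:Y\to LY$$
inducing $\kappa$. The map $\varepsilon a_1$ induces the identity on $\pi_*Y$. Since $Y$ has zero differential, $\varepsilon a_1=\mathrm{id}$.

Define $d^i:L^sY\to L^{s+1}Y$ by
$$d^i=L^i\eta\quad(0\le i\le s),\qquad d^{s+1}=L^sa_1 .$$
All of these except $d^0$ are linear. Together with the codegeneracies $L^j\varepsilon$, they make $A^s=H_*(L^sY)$ the standard cofree resolution of $K$.

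For a coabelian $K$-comodule $M$, with square-zero extension $K\oplus M$, put
$$C^s(M)=\{\text{coalgebra maps }K\oplus M\to A^s\text{ under }K\}\cong\mathrm{Hom}(M,T^s\bar K).$$
Quillen cohomology $H^*(K;M)$ is the cohomology of $C^*(M)$ with differential $d=\sum(-1)^id^i$ [Bo2, §8], [Bl, §4]. On a linear map $c:M\to T^s\bar K$ the cofaces act as follows.

- For $i\ge1$, $d^ic=\pi_*(d^i)\circ c$.
- $d^0c:M\to\tilde H_*(L^sY)=T^{s+1}\bar K$ is the restriction to $M$ of the coalgebra map corresponding to $c$.

We need three coefficient objects for each $n\ge1$. They are $\Sigma^nK$, defined by $K\oplus\Sigma^nK=H_*(S^n)\otimes K$, its subobject $\Sigma^nR$, and the quotient $\Sigma^n\bar K$. We have
$$C^s(\Sigma^n\bar K)=\pi_n\mathrm{Lin}(Y,L^sY),\qquad C^s(\Sigma^nR)=\pi_nL^sY.\tag{2}$$
In the second complex every coface, including $d^0$, is $\pi_n(d^i)$.

### A connectivity estimate

For a positively graded vector space $V$, put
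$$N^sV=\bigcap_{0\le j<s}\ker\,(T^j\varepsilon:T^sV\to T^{s-1}V).$$
A graded map is *$k$-connected* if it is bijective in degrees $<k$ and surjective in degree $k$.

**Lemma 1.**

(a) *If $V$ vanishes in degrees $\le k$, where $k\ge0$, then $N^sV$ vanishes in degrees $\le k+s$.*

(b) *If $g$ is $k$-connected, where $k\ge1$, then $N^sg$ is $(k+s)$-connected.*

*Proof.* Every linear map is a split surjection followed by a split injection. So it suffices to show that if $V=V'\oplus V''$ and $V''$ vanishes in degrees $\le k$, then the kernel of $N^sV\to N^sV'$ vanishes in degrees $\le k+s$.

Commuting idempotents $e_0,\dots,e_s$ on a graded vector space $W$ split it into summands $W_U$, indexed by the subsets $U\subset\{0,\dots,s\}$. Here $e_i$ acts on $W_U$ as $0$ if $i\in U$ and as $1$ otherwise. Give the index $0$ weight $k$ and every other index weight $1$, and let $w(U)$ be the total weight of $U$. Call the idempotents *admissible* if each $W_U$ vanishes in degrees $\le w(U)$.

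We claim that if $e_0,\dots,e_s$ are admissible on $W$, then $Te_0,\dots,Te_s,\eta\varepsilon$ are admissible on $TW$. They commute by naturality. The image of $\eta\varepsilon$ is a copy of $W$, so only $\ker\varepsilon$ needs checking. By the Künneth theorem,
$$TW=\bigoplus_{\mathcal U}\ \bigotimes_{U\in\mathcal U}TW_U,$$
where $\mathcal U$ runs over the nonempty collections of subsets. With respect to the $Te_i$, the summand $\mathcal U$ has index $\bigcup\mathcal U$.

If $\mathcal U$ has at least two members, this summand vanishes in degrees $\le w(\bigcup\mathcal U)+1$. It lies in $\ker\varepsilon$, because it is killed by $T$ of each projection $W\to W_U$. If $\mathcal U=\{U\}$, then $\varepsilon:TW_U\to W_U$ is bijective in degrees $\le w(U)+1$, by the Hurewicz theorem. This proves the claim.

Start with the projection $e_0$ of $V$ onto $V'$ and apply the claim $s$ times. The summand of $T^sV$ with index $\{0,\dots,s\}$ is the kernel of $N^sV\to N^sV'$, and its weight is $k+s$. ∎

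By part (a), $H^s(K;\Sigma^nR)=0$ for $s\ge n$. The long exact coefficient sequence therefore gives
$$H^s(K;\Sigma^n\bar K)\cong H^s(K;\Sigma^nK)\qquad(s\ge n+1).\tag{3}$$

## 3. The obstructions

### Cubes

Let $I=\Delta^1$. Suppose $\varphi:S\to M$ maps a simplicial set to a module, and $z$ is an integral $n$-cycle of $S$. Then $\varphi(z)$ is a cycle in the chain complex of $M$, with class $\langle\varphi,z\rangle\in\pi_nM$.

Number the coordinates $t_i$ of a cube consecutively. Up to an overall sign, the boundary of its fundamental chain is
$$\sum_i(-1)^i\big([t_i=0]-[t_i=1]\big).\tag{4}$$
For $\varphi:\partial I^{n+1}\to M$, let $[\varphi]\in\pi_nM$ be its value on this cycle. This is the usual homotopy class of $\varphi$, after translation to the base point. Since $M$ is a Kan complex, we have:

**(C1)** $\varphi$ extends over $I^{n+1}$ if and only if $[\varphi]=0$.

**(C2)** A map $I^n\to M$ can be changed, keeping its boundary fixed, by any prescribed class in $\pi_nM$. To do so, add a map $I^n/\partial I^n\to M$ representing that class.

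### Structures and cones

An *$m$-structure*, for $1\le m\le\infty$, is a sequence of families
$$a_s:I^{s-1}\to\mathrm{Lin}(Y,L^sY),\qquad s\le m,$$
starting with the chosen $a_1$. The coordinates of $a_s$ are $t_1,\dots,t_{s-1}$, and we require $u=a$ to satisfy
$$u_s|_{t_i=0}=L^i\eta\circ u_{s-1},\qquad u_s|_{t_i=1}=L^ia_{s-i}\circ u_i.\tag{$*$}$$
In the first equation, $u_{s-1}$ receives the remaining coordinates in order. In the second, $u_i$ receives the coordinates before $t_i$, and $a_{s-i}$ receives those after it. For example, $a_2$ is a homotopy from $L\eta\circ a_1$ to $La_1\circ a_1$.

Given an $\infty$-structure, a *cone* from a space $Z$ is a sequence of families
$$x_s:I^s\to\mathrm{Map}_*(Z,L^sY)=\mathrm{Lin}(LZ,L^sY),\qquad s\ge0,$$
with coordinates $t_0,\dots,t_{s-1}$, such that $u=x$ satisfies the same equations $(*)$. We always write $f:LZ\to Y$ for the linear extension of $x_0$. A cone, or an initial segment of one, is *marked* if $H_*Z$ is identified with $K$ as an unstable coalgebra and $f_*=\mathrm{id}$.

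The prescriptions $(*)$ agree where two facets meet. For $i<j$, the two descriptions of the intersection give:

| $(t_i,t_j)$ | common value |
|---|---|
| $(0,0)$ | $L^j\eta\circ L^i\eta\circ u_{s-2}=L^i\eta\circ L^{j-1}\eta\circ u_{s-2}$ |
| $(0,1)$ | $L^ja_{s-j}\circ L^i\eta\circ u_{j-1}=L^i\eta\circ L^{j-1}a_{s-j}\circ u_{j-1}$ |
| $(1,0)$ | $L^j\eta\circ L^ia_{s-1-i}\circ u_i$ |
| $(1,1)$ | $L^ja_{s-j}\circ L^ia_{j-i}\circ u_i$ |

The two equalities are naturality of $\eta$. So the earlier terms determine a family $\partial u_s$ on the boundary of the cube, and choosing $u_s$ means extending it.

The one-dimensional cubes can always be filled, by (1). The two ends of $a_2$ induce coalgebra maps $K\to H_*(LY)$ whose composites with $\varepsilon_*$ both equal $\kappa$, so they agree by (F1). For a marked $x_0$, both ends of $x_1$ induce $\kappa$, again by (F1).

**Proposition 2.** *Let $u$ be a partial structure, or a partial marked cone for a given $\infty$-structure. Suppose that $u_r$ is given for $r<s$, and that the cube of $u_s$ has dimension $n+1\ge2$. Then*
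$$c=[\partial u_s]\in C^s(\Sigma^n\bar K)$$
*is a cocycle. As $u_{s-1}$ varies with its boundary fixed, $c$ runs through exactly one cohomology class. Hence this class vanishes if and only if $u_s$ exists after such a change of $u_{s-1}$.*

*Proof.* Put $(B,b)=(Y,a_1)$ for a structure and $(B,b)=(LZ,L\eta)$ for a cone. In both cases $\pi_*B=\bar K$, the map $b:B\to LB$ induces $\kappa$, and $u_r$ takes values in $\mathrm{Lin}(B,L^rY)$. For a family $\varphi$ in this module put
$$D^0\varphi=L\varphi\circ b,\qquad D^i\varphi=d^i\circ\varphi\quad(1\le i\le r+1).$$
For a cone, $D^0$ corresponds to composition with $\eta$ on $\mathrm{Map}_*(Z,L^rY)$. We make two observations.

*Facets.* Suppose $u_r$ has positive dimension. By $(*)$, it occurs on exactly $r+2$ facets of the cube of $u_{r+1}$:

- $D^0u_r$ occurs on $t_1=1$ for a structure, and on $t_0=0$ for a cone;
- $D^iu_r$ occurs on $t_i=0$, for $1\le i\le r$;
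- $D^{r+1}u_r$ occurs on $t_r=1$.

In every case the facet carrying $D^iu_r$ has sign $(-1)^i$ in (4).

*Linearization.* Let $S$ be a simplicial $n$-sphere with fundamental cycle $z$. Suppose that $\varphi:S\to\mathrm{Lin}(B,L^rY)$ induces $\pi_*(d^r\cdots d^1)$ at some vertex. This holds for the families used below, at the vertex $(1,\dots,1)$. We claim that
$$\langle D^i\varphi,z\rangle=d^i\langle\varphi,z\rangle.\tag{5}$$
For $i\ge1$ this holds because $d^i$ is linear. For $i=0$, consider the map of unstable coalgebras
$$H_*S\otimes K\longrightarrow H_*S\otimes H_*B=H_*(S\times B)\xrightarrow{\ \varphi_*\ }H_*(L^rY)=A^r,$$
where the first arrow is given by $\kappa$. It restricts to the coaugmentation on $K$. It kills $\Sigma^nR$, because the family is pointed. Its restriction to $z\otimes\bar K$ is $\langle D^0\varphi,z\rangle$. Finally, $\varepsilon\circ L\varphi\circ b=\varphi\circ\varepsilon b=\varphi$, so it is the coalgebra map corresponding to the cochain $\langle\varphi,z\rangle$. Thus (5) is the description of $d^0$ given in §2.

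Now use $(*)$, with $\partial u_s$ in place of $u_s$, to define $u_{s+1}$ on the boundary of each facet of its cube. These definitions agree by the table. On a facet that does not involve $u_s$, they extend over the whole facet, which therefore contributes zero. The boundary of the chain (4) is zero, so
$$0=\sum_i(-1)^i[D^i\partial u_s]=dc.$$

Next let $u'_{s-1}$ have the same boundary as $u_{s-1}$, and let $c'$ be the resulting cocycle. The two families glue to a family $\varphi$ on the sphere $I^n\cup_{\partial I^n}I^n$. Let $z$ be the difference of the two fundamental chains. Then
$$c'-c=\sum_i(-1)^i\langle D^i\varphi,z\rangle=d\langle\varphi,z\rangle .$$
By (C2), the cochain $\langle\varphi,z\rangle$ is arbitrary. The last assertion follows from (C1). ∎

**Definition.** For an $(n+1)$-structure, let
$$\chi_n\in H^{n+2}(K;\Sigma^nK)$$
be the class of $[\partial a_{n+2}]$, using (3). If $\chi_n=0$, adjust $a_{n+1}$ and choose $a_{n+2}$. This defines $\chi_{n+1}$.

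Each $a_s$ is adjusted at most once. Hence *the classes vanish coherently if and only if an $\infty$-structure exists.*

By Proposition 2, $\chi_1$ does not depend on $a_2$. Any two choices of $a_1$ are homotopic, and such a homotopy extends to a homotopy of $2$-structures, which leaves $[\partial a_3]$ unchanged. So $\chi_1$ depends only on $K$.

### Necessity

**Lemma 3.** *If $H_*Z\cong K$, then there is an $\infty$-structure together with a marked cone from $Z$.*

*Proof.* Choose $f:LZ\to Y$ inducing the given isomorphism, and then choose $x_1$. By (1), composition with $f$ is a weak equivalence $\mathrm{Lin}(Y,L^sY)\to\mathrm{Lin}(LZ,L^sY)$.

Let $s\ge2$, and suppose that $a_r$ and $x_r$ are given for $r<s$. Then $(*)$ defines $x_s$ on all facets except $t_0=1$. On the boundary of the missing facet its value is $\partial a_s\circ f$. The union of the other facets is contractible, so $[\partial a_s\circ f]=0$. Hence $[\partial a_s]=0$, and $a_s$ exists.

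Now $\partial x_s$ is defined, and $a_s$ occurs in it only on the facet $t_0=1$, as $a_s\circ f$. By (C2) we can adjust $a_s$ so that $[\partial x_s]=0$. Then $x_s$ exists. ∎

## 4. The realization

Fix an $\infty$-structure. Let $F$ be one of the functors $\mathrm{id}$, $L^{k+1}$ or $R_\infty$. Each acts on families and takes modules to Kan complexes. Define
$$E(F)\subset\prod_{s\ge0}\mathrm{Map}\big(I^s,F(L^sY)\big)$$
by the equations
$$x_s|_{t_i=0}=F(L^i\eta)\,x_{s-1},\qquad x_s|_{t_i=1}=F(L^ia_{s-i})\,x_i .$$

Keeping only $x_0,\dots,x_s$ gives a space $E_s(F)$. The map $E_s(F)\to E_{s-1}(F)$ is a pullback of the fibration
$$\mathrm{Map}(I^s,FL^sY)\to\mathrm{Map}(\partial I^s,FL^sY),$$
so it is a fibration with fibre $\Omega^sFL^sY$. It follows that a simplicial natural transformation which is a weak equivalence on each $L^sY$ induces a weak equivalence on $E$.

Put
$$X=E(\mathrm{id}),\qquad Q^\bullet=E(L^{\bullet+1}).$$
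The space $X$ will be the realization. Since $E$ is functorial in $F$, $Q^\bullet$ is a strict cosimplicial space, and it is of the kind described in (F2). Limits and mapping spaces commute with one another, so $\mathrm{Tot}\,Q=E(R_\infty)$. By (F3), the natural map is a weak equivalence
$$X\xrightarrow{\ \simeq\ }\mathrm{Tot}\,Q.\tag{6}$$

**Lemma 4.** *The maps $\rho:Q^k\to L^kY$, $x\mapsto(L^k\varepsilon)x_0$, are weak equivalences. They identify the cosimplicial vector spaces $\pi_tQ^\bullet$ and $C^\bullet(\Sigma^tR)$.*

*Proof.* By $(*)$, the formula $\iota(y)_s=(L^ka_{s+1})y$ defines a linear map $\iota:L^kY\to Q^k$. Since $\varepsilon a_1=\mathrm{id}$, we have $\rho\iota=\mathrm{id}$.

Put $W^s=L^{k+1+s}Y$ for $s\ge-1$, and consider the complex
$$0\to\pi_*W^{-1}\to\pi_*W^0\to\pi_*W^1\to\cdots .$$
Its first map is induced by $L^ka_1$, and the others are $d=\sum(-1)^i(L^{k+1}d^i)_*$. The maps $L^k\varepsilon$ contract this complex, because $\varepsilon a_1=\mathrm{id}$, $\varepsilon\circ L\eta=\mathrm{id}$, and $\varepsilon\circ Lg=g\circ\varepsilon$ for linear $g$. So it is exact.

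The modules $E_s=E_s(L^{k+1})$ form a tower with fibres $\Omega^sW^s$. For an element $(0,\dots,0,w)$ of the fibre, the prescribed boundary of $x_{s+1}$ is $(L^{k+1}d^i)w$ on the $s+2$ facets listed in Proposition 2, and zero elsewhere. By (4), the obstruction to lifting the image of $w\in\pi_{q+s}W^s$ from $\pi_qE_s$ to $\pi_qE_{s+1}$ is therefore $\pm dw$. For $q\ge1$ this obstruction is the value of the connecting homomorphism.

We show by induction on $s$ that every $\xi\in\pi_qE_s$ which lifts to $\pi_qE_{s+1}$ lies in the image of $\iota_*$. For $s=0$ this is exactness at $\pi_*W^0$. For $s>0$, the inductive hypothesis lets us subtract an element of the image of $\iota_*$ and assume that $\xi$ maps to zero in $\pi_qE_{s-1}$. Then $\xi$ comes from some $w\in\pi_{q+s}W^s$. Since $\xi$ lifts, $dw=0$, and so $w=dw'$ for some $w'$. Thus $w$ lies in the image of the connecting map from $\pi_{q+1}E_{s-1}$, and $\xi=0$.

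So $\pi_qE_s=\pi_qL^kY\oplus\ker\rho_*$, and the maps of the tower vanish on the second summand. By the Milnor sequence, $\rho$ is a weak equivalence.

By naturality, $\rho$ commutes with all codegeneracies and with all cofaces but the last. For the last coface,
$$\rho\circ E(L^{k+1}\eta)\circ\iota=L^{k+1}(\varepsilon\eta)\circ L^ka_1=L^ka_1=d^{k+1}.\qquad∎$$

A cone from $Z$ is the same thing as a map $Z\to X$. Applying $F$ to a cone gives a map $F(Z)\to E(F)$, natural in $F$. In particular, a cone gives a cosimplicial map
$$\phi:L^{\bullet+1}Z\to Q^\bullet,\qquad\text{with}\quad\rho\circ\phi^s=L^sf.\tag{7}$$

**Lemma 5.** *The space $X$ is connected, and $x_0:X\to Y$ is surjective on $\pi_1$. If $K_1=0$ or $K$ has finite projective dimension, then $X$ is nilpotent.*

*Proof.* By (6) we may work with $\mathrm{Tot}\,Q$. The composite $X\to\mathrm{Tot}\,Q\to Q^0\xrightarrow{\rho}Y$ is $x_0$. By (F2) and Lemma 4, the fibre of $\mathrm{Tot}_sQ\to\mathrm{Tot}_{s-1}Q$ has
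$$\pi_q=(N^s\bar K)_{q+s}.$$
By Lemma 1(a), these fibres are connected. So all stages are connected, and the maps of the tower are surjective on $\pi_1$. The Milnor sequence gives the first assertion.

If $K_1=0$, the fibres are simply connected by Lemma 1(a). The same argument then shows that $X$ is simply connected.

Suppose instead that $H^s(K;\Sigma^tR)=0$ for all $s>m$ and all $t$. For $q\ge1$ put
$$G_s=\mathrm{im}\,(\pi_q\mathrm{Tot}_{s+1}Q\to\pi_q\mathrm{Tot}_sQ).$$
The first derived homotopy sequence of the tower [BK1, IX.4] is the exact sequence
$$H^s(K;\Sigma^{q+s}R)\to G_s\to G_{s-1}\to H^{s+1}(K;\Sigma^{q+s}R).$$
For $q=1$ the middle map is surjective, as shown above. So in every case $G_s\cong G_{s-1}$ for $s>m$. Hence the $\lim^1$ terms vanish, and $\pi_qX\cong G_m$ embeds in $\pi_q\mathrm{Tot}_mQ$ for all $q\ge1$.

The fibrations are principal, so each $\mathrm{Tot}_sQ$ is the homotopy fibre of a map out of $\mathrm{Tot}_{s-1}Q$. By (F4) and induction, $\mathrm{Tot}_mQ$ is nilpotent. Nilpotence of groups and of actions passes to subgroups, so $X$ is nilpotent. ∎

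**Proposition 6.** *If $X\to R_\infty X$ is a homology equivalence, then $H_*X\cong K$ as unstable coalgebras.*

*Proof.* Apply (7) to the universal cone, given by the identity of $X$. By naturality in $F$, the composite
$$X\to R_\infty X\xrightarrow{\ \mathrm{Tot}\,\phi\ }\mathrm{Tot}\,Q$$
is the equivalence (6). So $\mathrm{Tot}\,\phi$ is a homology equivalence.

For any $P$ as in (F2), the functor $\mathrm{Map}_*(-,\mathrm{Tot}\,P)=\mathrm{Tot}\,\mathrm{Lin}(L(-),P)$ takes homology equivalences to weak equivalences. Both the source and the target of $\mathrm{Tot}\,\phi$ have the form $\mathrm{Tot}\,P$. By the Yoneda lemma, $\mathrm{Tot}\,\phi$ is a homotopy equivalence.

Let $J_s$ be the homotopy fibre of $\mathrm{Tot}_s\phi$. These spaces form a tower of fibrations with contractible limit. By (7) and Lemma 4, $J_0$ is equivalent to the homotopy fibre of $f:LX\to Y$.

We show that $f_*:\tilde H_*X\to\bar K$ is $k$-connected for every $k\ge1$. For $k=1$ this follows from Lemma 5, since $x_0=f\eta$. Suppose it holds for $k$. By (F2), Lemma 4 and (7), the map between the $s$th fibres of the two $\mathrm{Tot}$ towers induces on $\pi_q$ the map
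$$N^s(f_*):(N^s\tilde H_*X)_{q+s}\to(N^s\bar K)_{q+s}.$$
By Lemma 1(b), this is bijective for $q<k$ and surjective for $q=k$. So the fibre of $J_s\to J_{s-1}$ is $(k-1)$-connected, and $\pi_kJ_s\to\pi_kJ_{s-1}$ is surjective for every $s$. Therefore
$$0=\pi_k\lim_sJ_s\longrightarrow\pi_kJ_0$$
is surjective. Thus $\pi_kJ_0=0$, and $f_*$ is $(k+1)$-connected.

So $f_*$ is bijective. Finally, $x_1$ is a homotopy from $\eta x_0$ to $a_1x_0$, which gives
$$(x_0)_*=\kappa\circ f_*:\tilde H_*X\to\tilde H_*Y.$$
Hence $x_0$ maps $H_*X$ isomorphically onto the unstable subcoalgebra $K\subset H_*Y$. ∎

## 5. Proofs of the theorems

**Proof of Theorem A.** The classes $\chi_n$ of §3 vanish coherently if and only if there is an $\infty$-structure. If $K$ is realizable, Lemma 3 provides one. Conversely, an $\infty$-structure gives the space $X$ of §4. Under either hypothesis on $K$, this space is connected and nilpotent by Lemma 5. By (F3) and Proposition 6, $H_*X\cong K$. ∎

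**Proof of Theorem B.** By Lemma 3, choose an $\infty$-structure with a marked cone from $Z'$. Start a marked cone from $Z$ by choosing $x_0$ and $x_1$. Given $x_0,\dots,x_n$, let
$$\delta_n\in H^{n+1}(K;\Sigma^nK)$$
be the class of $[\partial x_{n+1}]$, using (3). If $\delta_n=0$, Proposition 2 lets us adjust $x_n$ and choose $x_{n+1}$.

If all these classes vanish, we obtain a marked cone from $Z$. For a marked cone, $f$ is a weak equivalence, so (7) is a levelwise weak equivalence by Lemma 4. Applying (F2) to both cones gives
$$R_\infty Z\simeq\mathrm{Tot}\,Q\simeq R_\infty Z'.\qquad∎$$

## References

- [BP] W. Balderrama and P. Pstrągowski, *Unstable synthetic deformations I: Malcev theories* and *II: Infinitesimal extensions*, arXiv:2601.08802 and arXiv:2601.08812.
- [BRS] G. Biedermann, G. Raptis and M. Stelzer, *The realization space of an unstable coalgebra*, Astérisque 393 (2017); arXiv:1409.0410.
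- [Bl] D. Blanc, *Realizing coalgebras over the Steenrod algebra*, Topology 40 (2001); arXiv:math/9912183.
- [BDG] D. Blanc, W. G. Dwyer and P. G. Goerss, *The realization space of a Π-algebra: a moduli problem in algebraic topology*, Topology 43 (2004).
- [BH] J. R. Blomquist and J. E. Harper, *Integral chains and Bousfield–Kan completion*, arXiv:1611.04157.
- [Bo1] A. K. Bousfield, *On the homology spectral sequence of a cosimplicial space*, Amer. J. Math. 109 (1987).
- [Bo2] A. K. Bousfield, *Homotopy spectral sequences and obstructions*, Israel J. Math. 66 (1989).
- [BK1] A. K. Bousfield and D. M. Kan, *Homotopy Limits, Completions and Localizations*, Lecture Notes in Math. 304, Springer, 1972.
- [BK2] A. K. Bousfield and D. M. Kan, *The homotopy spectral sequence of a space with coefficients in a ring*, Topology 11 (1972).
- [D] B. I. Dundas, *Relative K-theory and topological cyclic homology*, Acta Math. 179 (1997).
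- [HMR] P. Hilton, G. Mislin and J. Roitberg, *Localization of Nilpotent Groups and Spaces*, North-Holland, 1975.
- [JN] N. Johnson and J. Noel, *Lifting homotopy T-algebra maps to strict maps*, arXiv:1301.1511.
- [Ka] T. V. Kadeishvili, *On the homology theory of fibre spaces*, Russian Math. Surveys 35 (1980).
- [La] T. Lada, *Strong homotopy algebras over monads*, in *The Homology of Iterated Loop Spaces*, Lecture Notes in Math. 533, Springer, 1976.
- [Ma] J. P. May, *The Geometry of Iterated Loop Spaces*, Lecture Notes in Math. 271, Springer, 1972.
- [Sh] B. E. Shipley, *Convergence of the homology spectral sequence of a cosimplicial space*, Amer. J. Math. 118 (1996).
- [St] J. D. Stasheff, *Homotopy associativity of H-spaces I, II*, Trans. Amer. Math. Soc. 108 (1963).
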